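# Model checking in quantifier-free dependence and inclusion logics has no dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every quantifier-free formula of dependence logic or inclusion logic defines a decision problem on finite teams. Work on classifying these problems raises the question whether each of them is in P or NP-complete. We show that this fails unless P = NP. Every nontrivial language in NP is logspace equivalent to the model checking problem of a fixed formula built from dependence atoms by conjunction and disjunction. An analogous result holds for quantifier-free inclusion logic under strict semantics. We also show that entailment and coherence are undecidable for quantifier-free dependence formulae.

## 1 Introduction

In team semantics, which goes back to Hodges [13], a formula is evaluated on a set of assignments, that is, on a database table. Väänänen's *dependence logic* [17] has atoms for functional dependencies, and Galliani's *inclusion logic* [7] has atoms for inclusion dependencies. In both logics a disjunction divides the table between its disjuncts. The parts may overlap under *lax* semantics, but not under *strict* semantics. As a result, even a fixed formula without quantifiers can be hard to evaluate.

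The classification of such formulae was begun by Jarmo Kontinen [14]. He showed that model checking is in NL for a disjunction of two dependence atoms and can be NP-complete for a disjunction of three. Durand et al. [4] studied the tractability frontier for dependence, independence and inclusion logic, and Hannula and Hella [10] located further thresholds for inclusion logic. Fröhlich, Kolaitis and Meier [6] proved that a disjunction of two unary dependence atoms gives a problem that is first-order definable, L-complete or NL-complete. The general question behind these results has, to our knowledge, remained open: *is the model checking problem of every quantifier-free formula in P or NP-complete?* For constraint satisfaction over a finite domain the corresponding answer is positive [3, 18].

In this paper we answer the question negatively, assuming P ≠ NP. In fact, quantifier-free formulae realise every complexity that occurs in NP. We prove this for strict inclusion logic (Theorem 11) and for dependence logic (Theorem 16). The dependence formulae contain no first-order literals. Each consists of conjuncts from Kontinen's NL fragment and a single disjunction with three disjuncts. Thus the dichotomy fails at the first step beyond that fragment. Table 1 in Section 8 gives an overview.

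Our starting point is the work of Hella, Kuusisto, Meier and Virtema [11] on propositional and modal inclusion logic, where the formula is part of the input. We use two of their ideas. First, a strict disjunction over inclusion atoms solves set splitting. Second, inclusion atoms cannot impose a functional dependency, but they can witness its violation, so a formula can dispose of malformed inputs by being *true* on them. We combine the two in one fixed formula.

The use of computation grids to rule out a dichotomy is due to Feder and Vardi [5]. Their argument does not transfer directly. An atom of a team logic only relates assignments that were sent to the same disjunct. We therefore spread each local rule of a computation over several assignments, and the input may omit any of them. This could turn an easy computation into a hard one. We prevent it by encoding computations so that any omission makes the instance satisfiable.

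## 2 Quantifier-free logics with team semantics

A *team* is a finite set of assignments with a common finite domain of variables. We use the empty vocabulary, so a formula is evaluated on a team alone. Formulae are generated by the grammar
$$\varphi ::= x=y \mid x\neq y \mid \mathrm{dep}(\vec x;y)\mid \vec x\subseteq\vec y\mid(\varphi\wedge\varphi)\mid(\varphi\vee\varphi),$$
where the two sides of an inclusion atom have equal length. *Dependence formulae* have no inclusion atoms, and *inclusion formulae* have no dependence atoms. A dependence formula is *pure* if it contains neither $=$ nor $\neq$.

**Definition 1 (Lax and strict semantics).** A team $X$ satisfies a literal if all its assignments do. Conjunction has its usual meaning. Moreover:

- $X\models\mathrm{dep}(\vec x;y)$ iff all $s,s'\in X$ with $s(\vec x)=s'(\vec x)$ have $s(y)=s'(y)$.
- $X\models\vec x\subseteq\vec y$ iff for each $s\in X$ there is $s'\in X$ with $s(\vec x)=s'(\vec y)$.
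- $X\models\varphi\vee\psi$ iff $X=Y\cup Z$ for some $Y\models\varphi$ and $Z\models\psi$.

The strict relation $\models_s$ is defined in the same way, with the additional requirement $Y\cap Z=\emptyset$.

The empty team satisfies every formula. A formula built from literals holds in a team iff it holds classically for each assignment. For such a formula $\alpha$, we write $\neg\alpha$ for the negation normal form of its negation. Dependence formulae are preserved under taking subteams, so the two semantics agree on them [17].

We write $\mathrm{dep}(\vec x;\vec y)$ for $\bigwedge_i\mathrm{dep}(\vec x;y_i)$, and $\mathrm{const}(\vec y)$ when $\vec x$ is empty. Let $\theta$ be a conjunction of dependence atoms. Its *conflict graph* on $X$ joins $s$ and $s'$ when $\{s,s'\}\not\models\theta$. Clearly $X\models\theta\vee\theta\vee\theta$ iff this graph is 3-colourable.

A formula is *$k$-coherent* if it holds in a team exactly when it holds in all subteams of size at most $k$. It is *coherent* if it is $k$-coherent for some $k$ [14].

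For a fixed formula $\varphi$, the problem $\mathrm{MC}(\varphi)$ asks whether a given team over the variables of $\varphi$ satisfies $\varphi$. Its strict variant is $\mathrm{MC}_s(\varphi)$. Both are in NP. The following bound is obtained by a reduction to 2-SAT.

**Proposition 2 ([14]).** *Let $\varphi$ be a conjunction of formulae of the forms $\theta$ and $\theta\vee\theta'$, where $\theta$ and $\theta'$ are conjunctions of dependence atoms. Then $\mathrm{MC}(\varphi)$ is in NL.*

## 3 Encoding computations by tableau formulae

Fix a language $L\subseteq\{0,1\}^*$ in NP. In this section we construct a restriction of propositional satisfiability that has the complexity of $L$. The following two sections express it in team semantics.

### 3.1 Sweeping machines

A *row word* is a word $u=u_0\cdots u_{n-1}$ in $\triangleright\{0,1,\#\}^*\triangleleft$.

**Definition 3.** A *sweeping machine* consists of a set $B=\{0,1\}^k$, two elements $q_{\rm start},q_{\rm rej}\in B$, and a function
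$$\delta\colon B\times\{\triangleright,0,1,\#,\triangleleft\}\times B\to B\times B.$$
On a row word $u$ of length $n$, it starts in state $q_{\rm start}$ with an arbitrary work tape $g\in B^n$. A step at $x$ replaces the state $q$ and the entry $g_x$ by $\delta(q,u_x,g_x)$. A *round* consists of steps at $0,\dots,n-1,n-1,\dots,0$. For $h\geq1$, the machine *rejects* $(u,h)$ if, for every initial work tape, its state after $h$ rounds is $q_{\rm rej}$.

**Lemma 4.** *There are a sweeping machine $M$, a polynomial $p$ and a number $\ell$ such that $M$ rejects $(u,h)$ iff $h=|u|^\ell$ and $u=\triangleright w\#^{p(|w|)}\triangleleft$ for some $w\notin L$.*

*Proof.* Let $V$ be a deterministic one-tape machine that is given $u$ together with a track of arbitrary bits. It accepts if $u$ is not of the form $\triangleright w\#^{p(|w|)}\triangleleft$. Otherwise it runs a verifier for $L$ on $w$, reading the certificate from the bit track. For large enough $p$ and $\ell$, it stays within the cells of $u$ and halts in fewer than $|u|^\ell-1$ steps.

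In its first round, $M$ keeps one bit of each tape entry and initialises the rest. It then simulates one step of $V$ per round. It also counts the rounds, using $\ell$ markers whose locations are the digits of a counter in base $|u|$. It ends round $|u|^\ell$ in $q_{\rm rej}$ iff $V$ has rejected, and it ends no other round in $q_{\rm rej}$. ∎

### 3.2 Every clause of a tableau formula is essential

Let $u$ be a row word of length $n$, and let $h\geq1$. The *tableau* of $(u,h)$ has a cell $(x,y)$ with letter $u_x$ for all $0\le x<n$ and $0\le y<2h$. It also has a *stop cell* $(0,2h)$.

We enumerate the cells as $P_1,\dots,P_N$, row by row from $P_1=(0,0)$. Even rows are traversed to the right and odd rows to the left, and the stop cell comes last. We write $P'$ for the successor of $P$, and put $(x,y)^\uparrow=(x,y+1)$. Read backwards, the sequence $P_1,\dots,P_{N-1}$ describes $h$ rounds of $M$.

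Each cell $P$ has propositional variables $a_P,b_P$ and a $k$-tuple $\vec q_P$. There is also a $k$-tuple $\vec g_{(x,y)}$ for all $0\le x<n$ and $0\le y\le 2h$. We associate a *data tuple* and an *exit* with each cell.

- If $P\neq P_N$, its data tuple is $\vec d_P=(\vec q_P,\vec g_P,\vec q_{P'},\vec g_{P^\uparrow})$ and its exit is $a_{P'}$. A value $(q,g,q',g')$ of $\vec d_P$ is *correct* if $(q,g)=\delta(q',u_x,g')$, where $u_x$ is the letter of $P$.
- If $P=P_N$, its data tuple is $\vec d_P=\vec q_P$ and its exit is $b_P$. The only correct value is $q_{\rm start}$.

Let $[\vec d\neq\alpha]$ denote the clause that is false exactly when $\vec d$ has the value $\alpha$.

**Definition 5.** The *tableau formula* $F(u,h)$ is the set of the following clauses, for all cells $P$.

1. For each value $\alpha$ of $\vec d_P$ there is a *data clause*. It is $\neg a_P\vee[\vec d_P\neq\alpha]$, with the exit of $P$ added as a positive literal if $\alpha$ is correct.
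2. If $P\ne P_N$, there is the *return clause* $\neg a_P\vee\neg a_{P'}\vee\neg b_{P'}\vee b_P$.
3. If $P=P_1$, there are the *start clause* $a_P$ and the *final clause* $\neg a_P\vee\neg b_P\vee[\vec q_P\neq q_{\rm rej}]$.

We call $a_P$ the *guard* of these clauses.

Intuitively, the $a$-variables activate the cells against the direction of the computation. The $b$-variables postpone the acceptance test until all cells are active.

**Lemma 6.** *The formula $F(u,h)$ is satisfiable iff $M$ does not reject $(u,h)$. Every proper subset of $F(u,h)$ is satisfiable.*

*Proof.* If $a_P$ is true, the data clauses of $P$ say that $\vec d_P$ is correct and that the exit is true. Hence an assignment satisfies $F(u,h)$ iff all $a$- and $b$-variables are true, all data tuples are correct, and $\vec q_{P_1}\neq q_{\rm rej}$. Correct data describe precisely the run of $M$ from the work tape $(\vec g_{(x,2h)})_{x<n}$, and $\vec q_{P_1}$ is its last state. This proves the first claim.

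For the second claim, remove one clause. Suppose first that it is the data clause of $P_j$ for $\alpha$. Give $\vec d_{P_j}$ the value $\alpha$. The tuples $\vec q_{P_i}$ and $\vec g_{P_i}$ occur in no data tuple of a cell after $P_i$. Hence we can make $\vec d_{P_i}$ correct for $i=j-1,\dots,1$ in turn. Let $a_{P_i}$ be true iff $i\leq j$, and let all $b$-variables be false. All remaining clauses hold.

In the other cases, take the data from any run of $M$.

- If the start clause is removed, make all $a$-variables false.
- If the final clause is removed, make all $a$- and $b$-variables true.
- If the return clause of $P_j$ is removed, make all $a$-variables true, and let $b_{P_i}$ be true iff $i>j$. ∎

For $w\in\{0,1\}^*$, let $F_w=F(u,|u|^\ell)$, where $u=\triangleright w\#^{p(|w|)}\triangleleft$. This formula is computable from $w$ in logarithmic space, and it is satisfiable iff $w\in L$.

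### 3.3 Tableau formulae are determined by local conditions

The *position* of a cell or of an index $(x,y)$ is $(x\bmod4,\ y\bmod 4)$. The *kind* of a cell consists of its position, its letter (or the label "stop"), and a flag that is set iff $y=0$. The kind of $P$ determines the offset $P'-P$. In any tableau, $P_1$ is the only cell of its kind.

The *type* of a variable is obtained by replacing its index $(x,y)$ by its position. The *type* of a clause consists of the kind of its cell and its role in Definition 5, including $\alpha$ for a data clause. Over all tableaux there are finitely many types. A clause type determines the types and signs of its variables, and these variable types are distinct.

A *window* is a set $W=\{x,x+1\}\times\{y,y+1\}\subseteq\mathbb Z_4^2$. A *$W$-block* of a tableau is the set of its cells in a $2\times2$ square of $\mathbb Z^2$ that reduces to $W$. If the square has lower left corner $(x,y)$, the variables occurring in the clauses of the block have indices in $[x-1,x+2]\times[y,y+2]$. Consequently:

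**(B)** The variables of a block have distinct types, and distinct $W$-blocks share no variable.

Two kinds are *compatible* if they occur in a common block of some tableau. This is a fixed finite relation, independent of $M$. The following properties are immediate.

**(K1)** Compatible kinds with the same position are equal.

**(K2)** If $\kappa$ is flagged, a compatible kind directly to its right is flagged and has a letter other than $\triangleright$.

**(K3)** A compatible kind directly above $\kappa$ is unflagged. It has the letter of $\kappa$ or is a stop kind. The latter requires that $\kappa$ has the letter $\triangleright$ and lies in an odd row.

A *typed formula* is a finite set of clauses over typed variables. Each clause is labelled by a clause type and has literals of the types and signs prescribed by that label. Thus each clause has a kind, a position and a guard.

Two clauses are *$W$-linked* if they are joined by a sequence of clauses, all with positions in $W$, in which consecutive clauses share a variable. They are *linked* if they are $W$-linked for some $W$. Clauses that share a variable are always linked. Indeed, a variable type with position $(x,y)$ occurs only in clause types with the positions $(x,y)$, $(x,y-1)$ and $(x-(-1)^y,y)$, and these lie in one window.

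**Definition 7.** A typed formula is *admissible* if

1. it has at most one start clause, and
2. whenever two clauses are linked, their kinds are compatible and any two of their variables that have the same type are equal.

Let $\Phi$ be admissible. We define its *core*, which is empty if $\Phi$ has no start clause. Otherwise let $a^1$ be the variable of the start clause. Given $a^j$, let $C_j$ be the set of clauses with guard $a^j$. These clauses are pairwise linked. So they have the same kind by (K1), and together they contain at most one variable of each type. If a data clause in $C_j$ contains an $a$-variable positively, call this variable $a^{j+1}$ and continue. The core is the union of the sets $C_j$.

**Lemma 8.** *An admissible formula is satisfiable iff its core is. The guards of the nonempty sets $C_j$ are distinct. Up to a bijective renaming of variables, the core is a subset of a tableau formula, with $C_j$ a set of clauses of the cell $P_j$.*

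*Proof.* Take a model of the core and make all $a$-variables other than $a^1,a^2,\dots$ false. These variables occur only negatively in the core. Every clause outside the core contains one of them as its negated guard. This proves the first claim.

Now consider any initial segment $C_1,\dots,C_r$ of nonempty sets. For $i<r$, the set $C_i$ contains a data clause with an exit. Hence it contains variables of all the types that occur in a cell of its kind, except possibly the $b$-types.

*The shape of the core.* We prove two statements by induction on $j\le r$:

- The kinds of $C_1,\dots,C_j$ are those of the first $j$ cells $P_1,\dots,P_j$ of some tableau.
- If two of these cells are consecutive or vertically adjacent, all clauses of the two corresponding sets are linked.

The set $C_1$ has the right kind because it contains the start clause. For $j>1$, the sets $C_{j-1}$ and $C_j$ share $a^j$. So their clauses are linked, and $C_j$ has the position of the successor $P_j$ of $P_{j-1}$. In row $0$, the claim now follows from (K2). The letters of this row form a row word, or a prefix of one if the segment ends there.

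Suppose that $P_j$ lies above a cell $P_i$. If $i=j-1$, we have just seen that $C_i$ and $C_j$ are linked. Otherwise $P_i,P_{i+1},P_{j-1},P_j$ form a block in which $P_{j-1}$ lies above $P_{i+1}$. By the induction hypothesis and admissibility, $C_{i+1}$ and $C_{j-1}$ share their variables of the types of $\vec g_{P_{j-1}}$. The sequence $C_i,C_{i+1},C_{j-1},C_j$ then shows that $C_i$ and $C_j$ are linked. In both cases (K3) applies. Either $C_j$ has the letter of $P_i$, or $P_j=(0,2h)$ for some $h$ and $C_j$ has a stop kind. This completes the induction.

*The renaming.* Let $F'$ consist, for each $i\le r$, of those clauses of $P_i$ whose types occur in $C_i$. Map each variable in such a clause to the variable of the same type in $C_i$. Cells that share a variable are consecutive or vertically adjacent, so this defines a function $f$. It maps $F'$ onto $C_1\cup\dots\cup C_r$. It remains to show that $f$ is injective.

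Say that a cell *introduces* a variable if it is the first cell of the tableau whose clauses contain it. The kind of a cell determines the types of the variables that it introduces. By the observation on the sets $C_i$ with $i<r$, every variable of $F'$ other than a $b$-variable occurs in a clause of $F'$ that belongs to its introducing cell.

Suppose that $f$ identifies two distinct variables that are not $b$-variables. Let $P_i$ and $P_j$ introduce them, and choose the pair with $i+j$ minimal. The two variables have the same type, so $i\ne j$. The sets $C_i$ and $C_j$ share a variable, so their kinds occur in a common block of some tableau. By (B), that block has only one variable of the type in question, and only one cell introduces it. Hence the two kinds are equal.

It follows that $i,j>1$, and admissibility gives $f(a_{P_i})=f(a_{P_j})$. These two variables are introduced by $P_{i-1}$ and $P_{j-1}$, which contradicts minimality.

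Finally, every clause containing $b_P$ also contains $a_P$. So $f(b_P)=f(b_Q)$ implies $f(a_P)=f(a_Q)$ by admissibility, and thus $P=Q$.

We conclude that $f$ is injective. In particular $a^1,\dots,a^r$ are distinct, so the construction of the core terminates. Taking $r$ maximal proves the lemma. ∎

**Theorem 9.** *There is a logspace algorithm which, given an admissible formula $\Phi$, either reports correctly that $\Phi$ is satisfiable, or outputs a word $w$ such that $\Phi$ is satisfiable iff $w\in L$.*

*Proof.* Follow the sequence $a^1,a^2,\dots$ and test the following conditions.

- The sequence $C_1,C_2,\dots$ ends with a set of a stop kind.
- Every $C_j$ contains all clause types of its kind.
- The first row spells a word $u=\triangleright w\#^{p(|w|)}\triangleleft$.
- The length of the sequence is $2|u|^{\ell+1}+1$.

This requires a constant number of pointers and counters. If all tests succeed, the core is a copy of $F_w$, and we output $w$. Otherwise, by Lemmas 4 and 8, the core is a proper subset of a tableau formula, or the tableau formula of a pair that $M$ does not reject. Then $\Phi$ is satisfiable by Lemmas 6 and 8. ∎

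## 4 Complexity of inclusion logic under strict semantics

We represent a typed formula by a team with one assignment for each variable and each clause. Teams that violate admissibility will satisfy our formula trivially, as the unwanted models do in the validity reduction of [11].

The *sorts* in this section are the variable types, the clause types and three auxiliary sorts $*,h_0,h_1$. Let $S$ be the set of sorts. We use the variables $c_0,c_1$, a variable $t_A$ for each $A\subseteq S$, and a variable $x_W$ for each window $W$. An assignment *has sort $i$* if it satisfies
$$\mathrm{is}_i:=c_0\neq c_1\wedge\bigwedge_{A\ni i}t_A=c_1\wedge\bigwedge_{A\not\ni i}t_A=c_0 .$$
Its *context* is its value on $c_0c_1$. Put $\mathrm{is}_A:=\bigvee_{i\in A}\mathrm{is}_i$, and define
$$[A\to_{\vec y}A']:=\neg\mathrm{is}_{A\cup A'}\vee\big(\mathrm{is}_{A\cup A'}\wedge c_0c_1\vec y\,c_1\subseteq c_0c_1\vec y\,t_{A'}\big).$$
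The split in this formula is forced. The formula states that each assignment with a sort in $A$ agrees, on its context and on $\vec y$, with some assignment with a sort in $A'$. We omit empty tuples and the braces of singletons.

Let $\vec x$ list all the variables $x_W$. For a clause type $e$, let $\vec x_e$ list those $x_W$ for which $W$ contains the position of $e$. Define
$$\psi_{\rm struc}:=\mathrm{is}_S\wedge[S\to *]\wedge[S\to_{\vec x}h_0]\wedge[S\to_{\vec x}h_1]\wedge\bigwedge_{e}\ \bigwedge_{i\text{ occurs in }e}[e\to_{\vec x_e}i].$$

A *pattern* is one of the following triples:

- $(i,i,x_W)$, for a variable type $i$ and a window $W$;
- $(e,e',x_W)$, for clause types $e,e'$ of incompatible kinds and a window $W$;
- $(e,e,())$, where $e$ is the type of the start clause.

A *clash* for a pattern $(i,j,\vec y)$ is a pair of distinct assignments, of sorts $i$ and $j$, that agree on their context and on $\vec y$. We detect clashes by the formulae
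$$\begin{aligned}
\eta_{i,j,\vec y}&:=\big(\neg\mathrm{is}_{h_1}\wedge[h_0\to_{\vec y}i]\big)\vee\big(\neg\mathrm{is}_{h_0}\wedge[h_1\to_{\vec y}j]\big),\\
\chi_{i,j,\vec y}&:=[S\to*]\wedge\Big(\neg\mathrm{is}_*\vee\big([*\to h_0]\wedge[h_0\to_{\vec y}h_1]\wedge\eta_{i,j,\vec y}\big)\Big).
\end{aligned}$$
As in the model checking reductions of [11], the auxiliary assignments keep the relevant subteams nonempty.

**Lemma 10.** *Let $X\models_s\psi_{\rm struc}$ have a single context, and let $(i,j,\vec y)$ be a pattern. If $X$ contains a clash for this pattern, then $X\models_s\chi_{i,j,\vec y}$. Otherwise no nonempty subteam of $X$ satisfies $\chi_{i,j,\vec y}$.*

*Proof.* Let $s,s'$ be a clash. Choose $s_0$ and $s_1$ of sorts $h_0$ and $h_1$ that agree with $s$ on $\vec x$. Send $s,s',s_0,s_1$ and all assignments of sort $*$ to the right disjunct in $\chi_{i,j,\vec y}$, and everything else to the left. In $\eta_{i,j,\vec y}$, send $s'$ and $s_1$ to the right and the rest to the left. These splits witness $X\models_s\chi_{i,j,\vec y}$.

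Conversely, a nonempty subteam satisfying $\chi_{i,j,\vec y}$ contains an assignment of sort $*$, which must go to the right disjunct. That part therefore contains assignments of sorts $h_0$ and $h_1$ that agree on $\vec y$. These go to different sides of $\eta_{i,j,\vec y}$. So the two sides contain assignments of sorts $i$ and $j$ that agree on $\vec y$. The sides are disjoint, and hence these assignments form a clash. ∎

**Theorem 11.** *For every $L\in\mathrm{NP}$ there is a quantifier-free inclusion formula $\psi$ such that $L\le^{\log}_m\mathrm{MC}_s(\psi)$ and $\mathrm{MC}_s(\psi)$ is decidable in logarithmic space with an oracle for $L$.*

*Proof.* For $b\in\{0,1\}$, let $A_{e,b}$ be the set of variable types of $e$ whose literal is made true by the value $b$. Define
$$\theta_b:=\bigwedge_e[e\to_{\vec x_e}A_{e,b}],\qquad
\psi:=\psi_{\rm struc}\wedge\Big(\theta_0\vee\theta_1\vee\bigvee_{\text{patterns}}\chi_{i,j,\vec y}\Big).$$
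Every inclusion atom of $\psi$ has $c_0c_1$ at the front of both sides. By induction on subformulae, a team therefore satisfies $\psi$ iff, for each context, the subteam with that context does.

Consider a team $X$ with a single context. We can test in logarithmic space whether $X\models_s\psi_{\rm struc}$, and reject if it does not. If it does and $X$ contains a clash, then $X\models_s\psi$ by Lemma 10.

Suppose that $X\models_s\psi_{\rm struc}$ and that there is no clash. By Lemma 10, $X\models_s\psi$ iff $X\models_s\theta_0\vee\theta_1$. We define a typed formula $\Phi(X)$ whose variables are the assignments with a variable type as their sort. Let $s$ have a clause type $e$ as its sort. For each variable type $i$ of $e$, exactly one assignment of sort $i$ agrees with $s$ on $\vec x_e$. We put the clause of type $e$ on these variables into $\Phi(X)$.

The assignments that represent $W$-linked clauses and their variables all agree on $x_W$. The absence of clashes thus implies that $\Phi(X)$ is admissible.

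A partition $X=X_0\cup X_1$ defines a truth assignment, which gives the value $b$ to the variables in $X_b$. We have $X_b\models_s\theta_b$ iff every clause represented in $X_b$ has a literal made true by a variable in $X_b$. Hence $X\models_s\theta_0\vee\theta_1$ iff $\Phi(X)$ is satisfiable. By Theorem 9, this can be decided with at most one query to $L$. Treating the contexts one after another gives the upper bound.

For the lower bound, map $w$ to the following team, in which $c_0=0$ and $c_1=1$. Take one assignment for each variable and each clause of $F_w$, with its type as its sort. Its value on $x_W$ is the name of the $W$-block in which it occurs, or a private value if there is no such block. This is well defined by (B). Add one assignment of sort $*$. Then add, for every assignment so far, two assignments of sorts $h_0$ and $h_1$ with the same values on $\vec x$.

The resulting team $X$ is computable in logarithmic space and satisfies $\psi_{\rm struc}$. It has no clash, by (B), the definition of compatibility and the uniqueness of the start clause. Moreover, $\Phi(X)$ is a copy of $F_w$. Hence $X\models_s\psi$ iff $w\in L$. ∎

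## 5 Complexity of dependence logic

Dependence atoms can impose admissibility directly. However, a pure formula cannot inspect a single assignment, since it only sees where two assignments agree. We first show that this is enough to define sorts. We then pass from clauses to 3-colouring.

### 5.1 Sorts are definable without literals

Let $m\geq3$ and $\vec t=(t_1,\dots,t_m)$. For $A\subseteq[m]=\{1,\dots,m\}$, let $\vec t_A$ list the $t_i$ with $i\in A$, and let $\vec t_{-A}$ list the others. Define
$$\sigma_{\rm sort}:=\bigwedge_{i\in[m]}\mathrm{dep}(\vec t_{-\{i\}};t_i)\wedge\bigwedge_{\emptyset\neq A\subsetneq[m]}\big(\mathrm{const}(\vec t_A)\vee\mathrm{const}(\vec t_{-A})\big).$$

**Lemma 12.** *Let $X$ be a team and $V=\{s(\vec t)\mid s\in X\}$. If $V$ consists of unit vectors in $\{0,1\}^m$, then $X\models\sigma_{\rm sort}$. Conversely, if $X\models\sigma_{\rm sort}$ and $|V|\geq3$, there is an injection $\lambda\colon V\to[m]$ such that distinct $u,v\in V$ differ exactly in the coordinates $\lambda(u)$ and $\lambda(v)$.*

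*Proof.* Distinct unit vectors differ in two coordinates. A unit vector vanishes on $A$ or on its complement. This proves the first claim.

For the converse, let $D(u,v)$ be the set of coordinates in which $u$ and $v$ differ. The first conjuncts give $|D(u,v)|\geq2$ for $u\neq v$.

Take distinct $u,v,v'\in V$. For every $A$, two of them are sent to the same disjunct. So no set $A$ splits all three sets $D(u,v)$, $D(u,v')$ and $D(v,v')$. Choose a two-element subset of each. The resulting graph is not bipartite, so it is a triangle. This holds for every choice, and two edges of a triangle determine the third. Hence the three sets have size two and form a triangle.

For fixed $u$, the sets $D(u,v)$ with $v\neq u$ are therefore distinct pairs, any two of which intersect. If they have no common element, three of them form a triangle, say
$$D(u,v)=\{1,2\},\qquad D(u,v')=\{1,3\},\qquad D(u,v'')=\{2,3\}.$$
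Then $D(v,v')=\{2,3\}$, $D(v,v'')=\{1,3\}$ and $D(v',v'')=\{1,2\}$. No three of these four vectors agree in coordinate $1$, and no two agree in all the other coordinates. This contradicts the conjunct for $A=\{1\}$.

So the sets $D(u,v)$ have a common element $\lambda(u)$, which is unique since $|V|\ge3$. For distinct $u,v,v'$, the elements $\lambda(u)$ and $\lambda(v)$ are the two ends of the edge $D(u,v)$ in the associated triangle. ∎

### 5.2 Clause gadgets

Consider a clause with variables $z_1,\dots,z_r$, and let $\beta_i$ be the value of $z_i$ that falsifies its literal. We use a standard list colouring gadget. It is the tree that consists of a path $p_0,\dots,p_{2r}$ and paths $z_i,v_i,p_i$ for $1\le i\le r$. The $z_i$ are its *terminals*, and the other vertices are *inner*. The lists are as follows.

| vertex | $z_i$ | $v_i$ | $p_0$ | $p_1,\dots,p_r$ | $p_{r+1},\dots,p_{2r-1}$ | $p_{2r}$ |
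|---|---|---|---|---|---|---|
| list | $\{0,1\}$ | $\{\beta_i,2\}$ | $\{1\}$ | $\{0,1,2\}$ | $\{0,1\}$ | $\{0\}$ |

**Lemma 13.** *A truth assignment to the terminals extends to a proper list colouring of the gadget iff it satisfies the clause. It always extends to each proper subtree. It also always extends to the whole gadget if one of the three colours is added to all lists.*

*Proof.* If the clause is false, all $v_i$ get colour $2$. The path must then alternate between $1$ and $0$, which gives $p_{2r}$ the forbidden colour $1$. If the literal of $z_i$ is true, colour $v_i$ with $\beta_i$, and colour $p_i$ and all other $v_j$ with $2$. The rest of the path can be coloured alternately from both ends.

The list size of every inner vertex equals its degree. In the two remaining situations the inner vertices, if there are any, form a tree, and one of them has a list larger than its degree. Colour the inner vertices greedily, in order of decreasing distance from that vertex. ∎

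### 5.3 Every nontrivial language in NP is equivalent to a pure formula

Take one gadget for each clause type, with the variable types as terminals. The *sorts* are now the variable types, the inner vertices of these gadgets, and three *palette sorts* $\pi_0,\pi_1,\pi_2$. We number them $1,\dots,m$ and use the following terminology.

- An *edge sort* is a pair of sorts that forms an edge of a gadget. It belongs to a unique clause type.
- A *palette pair* is a pair of distinct palette sorts, or a pair $\{\pi_c,i\}$ such that $i$ is not a palette sort and $c$ is missing from its list.
- A *forbidden pair* consists of two inner sorts whose clause types have incompatible kinds.

Let $o$ be the vertex $p_0$ of the gadget for the start clause. We use the variables $\vec t$, a variable $x_E$ for each edge sort $E$, and a variable $x_W$ for each window $W$. Let $\vec z$ list all these variables.

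The formula $\sigma$ is the conjunction of $\sigma_{\rm sort}$ and the following formulae:

1. $\mathrm{dep}(x_E;\vec t_{-E})$, for each edge sort $E$;
2. $\mathrm{dep}(x_E;x_W)$, whenever the clause type of $E$ has its position in $W$;
3. $\mathrm{dep}(x_W\vec t\,;\vec z)$ and $\mathrm{dep}(x_W\vec t_{-K};\vec z)$, for each window $W$ and each forbidden pair $K$;
4. $\mathrm{const}(t_o)\vee\mathrm{const}(\vec z)$.

Finally, define
$$\theta:=\bigwedge_{\text{edge sorts }E}\mathrm{dep}(x_E;\vec t)\ \wedge\bigwedge_{\text{palette pairs }K}\mathrm{dep}(\vec t_{-K};\vec t),\qquad
\varphi:=\sigma\wedge(\theta\vee\theta\vee\theta).$$

The formula $\sigma$ is 5-coherent. Indeed, a failing dependence atom has two witnesses. Suppose that $\mathrm{const}(\vec x)\vee\mathrm{const}(\vec y)$ fails in $X$, and pick $s\in X$. There are two assignments that differ from $s$ on $\vec x$ and from each other on $\vec y$. There are also two with the roles of $\vec x$ and $\vec y$ exchanged. Together with $s$ they falsify the disjunction.

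**Lemma 14.** $L\le^{\log}_m\mathrm{MC}(\varphi)$.

*Proof.* Given $w$, replace every clause of $F_w$ by a copy of its gadget, with the variables of $F_w$ as terminals. Add three vertices of sorts $\pi_0,\pi_1,\pi_2$. The team $X_w$ has the following assignment for each vertex $v$.

- Its value on $\vec t$ is the unit vector of the sort of $v$.
- Its value on $x_E$ is the name of the edge of sort $E$ at $v$.
- Its value on $x_W$ is the name of the $W$-block whose gadgets contain $v$.

If there is no such edge or block, the value is private to $v$. By (B), there is at most one such block. There is also at most one such edge, since by (B) a variable occurs in at most one clause of each type. The team is computable in logarithmic space.

By Lemma 12, $X_w\models\sigma_{\rm sort}$. Items 1 and 2 hold by construction. Item 3 holds since the vertices of a block have distinct sorts and its cells have compatible kinds. Item 4 holds since exactly one vertex has sort $o$.

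The conflict graph of $\theta$ consists of the gadget edges and all edges given by palette pairs. The three palette vertices form a triangle. So, up to a permutation of the colours, the 3-colourings of this graph are the list colourings of the union of the gadgets. By Lemma 13, $X_w\models\varphi$ iff $F_w$ is satisfiable, that is, iff $w\in L$. ∎

**Lemma 15.** *There is a logspace algorithm which, given a team $X\models\sigma$, either reports correctly that $X\models\varphi$, or outputs a word $w$ such that $X\models\varphi$ iff $w\in L$.*

*Proof.* Assignments that agree on $\vec t$ are never adjacent in the conflict graph of $\theta$. So $X\models\varphi$ if $\vec t$ takes at most two values. Otherwise Lemma 12 gives every assignment a sort, which can be computed in logarithmic space.

By item 1, two assignments of different sorts that agree on $x_E$ have the two sorts in $E$. We call such a pair an *$E$-edge*. The conflict graph consists of all $E$-edges and all pairs whose sorts form a palette pair.

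For a clause type $e$, consider the graph on $X$ formed by the $E$-edges with $E$ belonging to $e$. A *piece* of type $e$ is a component of this graph that contains an assignment of an inner sort of $e$. Let $W$ be a window containing the position of $e$. By item 2, all members of a piece agree on $x_W$. By item 3, they have distinct sorts. Hence a piece is a copy of a subtree of the gadget of $e$. Each assignment of an inner sort lies in exactly one piece, together with all its $E$-edges.

Let $\Phi(X)$ be the typed formula whose variables are the assignments with a variable type as their sort, and which has one clause for each piece that is a complete gadget. We check that it is admissible.

The pieces of $W$-linked clauses agree on $x_W$. So item 3 gives the second condition of Definition 7. For the first condition, suppose that two assignments have sort $o$. At least two further assignments have other sorts. At most one of these four goes to the right disjunct of item 4, so $t_o$ is not constant on the left. This is a contradiction.

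Suppose that some palette sort $\pi_c$ does not occur in $X$. Give colour $d$ to all assignments of sort $\pi_d$, and colour $0$ to all variables. The colour $c$ is then available to every inner vertex. By Lemma 13 the colouring extends to all pieces, so $X\models\varphi$.

If all palette sorts occur, their assignments induce a complete tripartite graph. Any 3-colouring is constant on each of its parts, so it is a list colouring up to a permutation of the colours. By Lemma 13, $X\models\varphi$ iff $\Phi(X)$ is satisfiable. Pieces have bounded size, so $\Phi(X)$ is computable in logarithmic space. We conclude by Theorem 9. ∎

Since $\sigma$ is 5-coherent, $\mathrm{MC}(\sigma)$ is decidable in logarithmic space. By mapping the directly decided instances to a fixed member or a fixed non-member of $L$, we obtain the following theorem from Lemmas 14 and 15.

**Theorem 16.** *For every $L\in\mathrm{NP}$ other than $\emptyset$ and $\{0,1\}^*$, there is a pure quantifier-free dependence formula $\varphi$ with $\mathrm{MC}(\varphi)\equiv^{\log}_m L$. It has the form $\sigma\wedge(\theta\vee\theta\vee\theta)$, where $\sigma$ is as in Proposition 2 and $\theta$ is a conjunction of dependence atoms.*

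By Proposition 2, the three disjuncts cannot be replaced by two unless NL = NP.

## 6 Consequences for the classification problem

**Proposition 17 ([15]).** *If $\mathrm P\neq\mathrm{NP}$, some language in NP is neither in P nor NP-hard under polynomial-time Turing reductions.*

Recall that the atom $\mathrm{dep}(\vec x;y)$ is equivalent to the conditional independence atom $y\perp_{\vec x}y$ [9]. By applying Theorems 11 and 16 to the language of Proposition 17, we obtain our answer to the dichotomy question.

**Theorem 18.** *Suppose that $\mathrm P\neq\mathrm{NP}$. Then dependence logic, conditional independence logic and strict inclusion logic each have a quantifier-free formula whose model checking problem is neither in P nor NP-complete.*

The constructions are effective, given a verifier for $L$ and its polynomial time bound. This also rules out an algorithm that recognises the tractable formulae.

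**Theorem 19.** *Entailment and coherence are undecidable for pure quantifier-free dependence formulae. If $\mathrm P\neq\mathrm{NP}$, it is also undecidable whether the model checking problem of such a formula is in P, and whether it is NP-complete. The last two statements also hold for quantifier-free inclusion formulae under strict semantics.*

*Proof.* For a Turing machine $T$, let $L_T$ consist of all words $w$ such that $w\in\mathrm{SAT}$ or $T$ does not halt on the empty input within $|w|$ steps. From $T$ we compute the formulae $\sigma$, $\varphi$ and $\psi$ for $L_T$.

Suppose that $T$ does not halt. Then $L_T=\{0,1\}^*$, and $\sigma$ entails $\varphi$ by Lemma 15. So $\varphi$ is equivalent to $\sigma$ and is 5-coherent. Both $\mathrm{MC}(\varphi)$ and $\mathrm{MC}_s(\psi)$ are in P.

Suppose that $T$ halts. Then $L_T$ differs from SAT in finitely many words, so both problems are NP-complete. For each $w\notin L_T$, the team $X_w$ satisfies $\sigma$ but not $\varphi$. Hence $\sigma$ does not entail $\varphi$.

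Now let $Y\subseteq X_w$ have fewer elements than $F_w$ has clauses. Then $Y$ misses all inner vertices of some gadget. By Lemmas 6 and 13 its conflict graph is 3-colourable, so $Y\models\varphi$. There are arbitrarily long words outside $L_T$, and therefore $\varphi$ is not coherent. ∎

## 7 Conclusion

We have shown that the model checking problems of fixed quantifier-free formulae are as varied as NP itself, both in dependence logic and in strict inclusion logic. For example, there is a pure dependence formula whose model checking problem is logspace equivalent to graph isomorphism. A dichotomy between P and NP-complete holds for these logics if and only if P = NP.

## 8 Related work and further research

Table 1 places our results among the known ones.

| Quantifier-free fragment | Model checking for a fixed formula |
|---|---|
| disjunctions of two unary dependence atoms | first-order, L-complete or NL-complete [6] |
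| conjunctions of formulae $\theta$ and $\theta\vee\theta'$ | in NL [14] |
| the same, with one conjunct $\theta\vee\theta\vee\theta$ | every nontrivial logspace many-one degree in NP (Theorem 16) |
| inclusion logic, lax | in P [8] |
| inclusion logic, strict | every logspace Turing degree in NP (Theorem 11) |

*Table 1. Here $\theta$ and $\theta'$ are conjunctions of dependence atoms.*

The closest precedent is the theorem of Feder and Vardi [5] that monotone monadic SNP with inequalities contains a polynomial-time equivalent of every problem in NP. Our $a$-variables play the role of their marking of a well-formed grid. Barsukov and Madelaine [2] study logics that lie between MMSNP and its extensions without a dichotomy. Reductions that produce minimally unsatisfiable formulae go back to Papadimitriou and Wolfe [16]. Lemma 6 achieves this effect with finitely many clause types on a grid. The simulation in Lemma 4 is a standard oblivious one; see [12] for the basic machine constructions. For a recent study of coherence we refer to Barlag et al. [1].

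Our dependence formulae use atoms with several determining variables, and they use the conjunct $\sigma$. We do not know whether a dichotomy holds for pure formulae with unary atoms, or for plain disjunctions of dependence atoms. We also leave open the classification of quantifier-free inclusion formulae under lax semantics inside P.
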